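\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Stability of syzygy bundles and the coindex]{Stability of syzygy bundles on Fano and Calabi--Yau varieties of small coindex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth Fano or weak Calabi--Yau variety of Picard number $1$, dimension $n\geq2$ and coindex $c$. We prove that the syzygy bundle of every globally generated ample line bundle on $X$ is slope-stable if $c\leq\max\{9,\sqrt n/8\}$. In this range, this removes the hypothesis on the Hilbert polynomial from a theorem of Jiang and Ren and answers a question of theirs. The range contains all weak Calabi--Yau varieties of dimension $\leq8$ and all Fano varieties of dimension $\leq9$ with Picard number $1$. We also show that the ample generator of the Picard group of a smooth Fano variety of Picard number $1$ and coindex $c\geq1$ has at least $n+2-64c^2$ independent sections.
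\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field of characteristic $0$. A globally generated ample line bundle $L$ on a smooth projective variety $X$ of dimension $n$ determines a vector bundle $M_L$, its \emph{syzygy bundle}, by the exact sequence
\[0\to M_L\to \HH^0(X,L)\otimes\OO_X\to L\to0.\]
A torsion-free sheaf $E$ has \emph{slope} $\mu_L(E)=c_1(E)L^{n-1}/\rk(E)$. It is \emph{$\mu_L$-stable} (resp.\ \emph{$\mu_L$-semistable}) if every non-zero subsheaf of smaller rank has slope $<\mu_L(E)$ (resp.\ $\leq\mu_L(E)$). When $\rho(X)=1$ these notions do not depend on the polarization, and we simply say \emph{stable} and \emph{semistable}.

The following results on the stability of $M_L$ form the background of this paper.
\begin{enumerate}
\item Ein and Lazarsfeld \cite{EL} treated line bundles of large degree on curves, Camere \cite{Cam} treated K3 and abelian surfaces, and Caucci and Lahoz \cite{CL} treated abelian varieties.

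\item For $n\geq 2$ and $L$ sufficiently ample, stability is due to Ein, Lazarsfeld, and Mustopa \cite{ELM} if $n=2$ or $\operatorname{Pic}(X)\cong\mathbb Z$, and to Rekuski \cite{Rek} in general.

\item Suppose that $n\geq2$, $\rho(X)=1$ and $-K_X$ is nef. Building on Coand\u a's method \cite{Coa}, Jiang and Ren \cite[Theorem~1.1]{JR} proved that every $M_L$ is stable provided that the Hilbert polynomial $\sum a_it^i$ of the ample generator is positive at $t=1$ and has $a_i\geq0$ for $i\geq2$. Among other cases, they verified this hypothesis for weak Calabi--Yau varieties of dimension $\leq4$ and Fano varieties of dimension $\leq5$. They asked whether it can always be omitted \cite[Question~4.2]{JR}.

\item Sarkar \cite[Theorem~A]{Sar} proved that every $M_L$ is stable if $n\geq2$, $\rho(X)=1$ and each ample line bundle on $X$ has two independent sections. He also constructed unstable syzygy bundles on varieties of general type of Picard number $1$ \cite[Theorem~C]{Sar}.
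\end{enumerate}

Both (3) and (4) require the ample generator to have a section. The existence of such a section is a case of the effective non-vanishing problem of Ambro and Kawamata \cite{Amb,Kaw}. For Fano varieties of Picard number $1$ it has been established when the index is at least $n-3$ or $n\leq 5$ \cite{Amb,Flo,Liu,HS}. We answer the question of Jiang and Ren in a much larger range, in part by an argument that needs no section and in part by a new non-vanishing theorem.

\subsection{Stability in terms of the coindex}
\begin{define}\label{def setup}
Let $X$ be a smooth projective variety of dimension $n\geq2$ with $\rho(X)=1$ and $-K_X$ nef. Let $H$ be an ample line bundle generating the Picard group modulo numerical equivalence, and let $P(t)=\chi(X,H^{\otimes t})$ be its Hilbert polynomial. The \emph{index} $\iota$ and the \emph{coindex} $c$ of $X$ are defined by
\[-K_X\equiv\iota H,\qquad c=n+1-\iota.\]
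Thus $X$ is \emph{Fano} if $\iota>0$ and \emph{weak Calabi--Yau} if $\iota=0$.
\end{define}

By \cite{KO}, $c\geq 0$, with equality only for $\PP^n$. Our main theorem makes no assumption on $P$ or on the sections of $H$.

\begin{thm}\label{thm main}
Let $X$ be a smooth projective variety of dimension $n\geq2$ such that
\begin{enumerate}
\item $\rho(X)=1$;
\item $-K_X$ is nef;
\item the coindex satisfies $c\leq\max\{9,\sqrt n/8\}$.
\end{enumerate}
Then $M_L$ is stable for every globally generated ample line bundle $L$ on $X$.
\end{thm}

The proof starts from a criterion that holds for every coindex.

\begin{thm}\label{thm criterion}
Let $X$ be as in Definition~\ref{def setup}, and let $L\equiv H^{\otimes\ell}$ be globally generated and ample. Then $M_L$ is stable if
\begin{equation}\label{eq convex}
P(j)-2P(j-1)+P(j-2)\geq0\quad\text{for all integers }3\leq j\leq\ell.
\end{equation}
Condition \eqref{eq convex} holds if $\h^0(X,H)\geq2$. It also holds if $\h^0(X,H)=1$ and $X$ has a non-trivial connected finite \'etale cover.
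\end{thm}

\begin{rmk}
A polynomial $\sum a_it^i$ with $a_i\geq0$ for $i\geq2$ is convex on $[0,\infty)$. So Theorem~\ref{thm criterion} contains \cite[Theorem~1.1]{JR} and shows that the assumption $P(1)>0$ made there is never needed. The case $\h^0(X,H)\geq2$ is Sarkar's.
\end{rmk}

For $c\leq9$, we show that a syzygy bundle which is not stable forces all roots of the second difference of $P$ to be real and widely spread. This contradicts an inequality for $c_2(X)$. For $c\leq\sqrt n/8$, we use the following estimate.

\begin{thm}\label{thm sections}
Let $X$ be a smooth Fano variety of Picard number $1$, dimension $n$ and coindex $c\geq1$. Then
\[\h^0(X,H)\geq n+2-64c^2.\]
\end{thm}

\subsection{Applications}
Theorem~\ref{thm main} has the following special cases.

\begin{cor}\label{cor list}
Let $X$ be a smooth projective variety of Picard number $1$ and dimension $n\geq2$. The syzygy bundles of all globally generated ample line bundles on $X$ are stable if $X$ is
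\begin{enumerate}
\item a weak Calabi--Yau variety with $n\leq8$;
\item a Fano variety with $n\leq9$;
\item a Fano variety of index at least $n-8$; or
\item a Fano variety of index at least $n+1-\sqrt n/8$.
\end{enumerate}
\end{cor}

Smooth Fano varieties of a given dimension form a bounded family \cite{KMM}. Hence, for each fixed coindex and in all dimensions together, the question of Jiang and Ren has a positive answer for Fano varieties outside finitely many deformation families. We do not settle the question completely: the range $c\geq10$, $n<64c^2$ is left open.

Section~\ref{sec criterion} proves Theorem~\ref{thm criterion} in a more precise form. Section~\ref{sec small} treats the case $c\leq9$ of Theorem~\ref{thm main}. Section~\ref{sec upper} bounds the Hilbert function of a Fano variety of large index from above. Section~\ref{sec large} deduces Theorem~\ref{thm sections} from this bound and completes the proof of Theorem~\ref{thm main}.

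\section{A stability criterion in terms of second differences}\label{sec criterion}
From now on $X,H,P,\iota,c$ are as in Definition~\ref{def setup}. The Lefschetz principle allows us to work over $\mathbb C$. For a coherent sheaf $E$ we define the integer $\deg E$ by $c_1(E)\equiv(\deg E)H$, and we put $\mu(E)=\deg E/\rk(E)$ if $\rk(E)>0$. We fix a globally generated ample line bundle $L\equiv H^{\otimes\ell}$ and write
\[D(t)=P(t)-P(t-1),\qquad \Delta(t)=D(t)-D(t-1).\]
The polynomial $\Delta$ has degree $n-2$ and positive leading coefficient.

\begin{lemma}\label{lem basic}
The Hilbert polynomial has the following properties.
\begin{enumerate}
\item $\h^0(X,N)=P(k)$ for every line bundle $N\equiv H^{\otimes k}$ with $k\geq1$.
\item $P(-\iota-t)=(-1)^nP(t)$, and hence $\Delta(2-\iota-t)=(-1)^n\Delta(t)$.
\item If $\iota>0$, then $P(0)=1$, $P(-\iota)=(-1)^n$, and $P(k)=0$ for integers $-\iota<k<0$.
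\item If $\iota=0$, then $P(0)\geq0$. If in addition $n$ is even and $X$ has no non-trivial connected finite \'etale cover, then $P(0)\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1)--(3) follow from Riemann--Roch, Kodaira vanishing and Serre duality. Let $\iota=0$. By the Beauville--Bogomolov decomposition \cite{Bea}, a finite \'etale cover of $X$ is a product of abelian varieties, strict Calabi--Yau varieties and hyperk\"ahler varieties. In dimension $m>0$ these have $\chi(\OO)=0$, $1+(-1)^m$ and $m/2+1$ respectively, so $P(0)\geq0$. If $X$ has no non-trivial cover, then $X$ itself is such a product, with no abelian factor. It has just one factor because $\rho(X)=1$. This gives the last assertion.
\end{proof}

The next lemma is extracted from the proof of \cite[Theorem~1.1]{JR}, which follows \cite{Coa,ELM}.

\begin{lemma}\label{lem green}
If $M_L$ is not stable, then there is an integer $1\leq k<\ell$ with
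\[\frac{P(k)-1}{k}\geq\frac{P(\ell)-1}{\ell}.\]
\end{lemma}
\begin{proof}
Take $F\subset M_L$ of rank $0<r<P(\ell)-1$ with $\mu(F)\geq\mu(M_L)$, and write $N=(\det F)^{-1}\equiv H^{\otimes k}$. Then $\HH^0(X,\bigwedge^rM_L\otimes N)\neq0$. By Green's vanishing theorem \cite[Theorem~3.a.1]{Gre}, this group is zero whenever $r\geq\h^0(X,N)$. Thus $\h^0(X,N)\geq r+1\geq2$, so $k\geq1$ and $P(k)-1\geq r$. The inequality of slopes reads $r/k\geq(P(\ell)-1)/\ell$. It gives both $k<\ell$ and the required inequality.
\end{proof}

For the trivial cover, the following argument is due to Sarkar \cite[Section~3]{Sar}.

\begin{lemma}\label{lem koszul}
Let $\pi\colon Y\to X$ be a connected finite \'etale cover of degree $d\geq1$. If $dP(1)\geq2$, then $\Delta(j)\geq0$ for all integers $j\geq3$.
\end{lemma}
\begin{proof}
Passing to the Galois closure, we may assume that $\pi$ is Galois. Put $A=\pi^*H$. By Kodaira vanishing, $\h^0(Y,A^{\otimes j})=dP(j)$ for $j\geq1$. The fixed part of $|A|$ is Galois invariant, so it equals $\pi^*B$ for a divisor $B\geq 0$ on $X$. The moving part is non-zero because $\h^0(Y,A)\geq2$, so the integer $\deg\OO_X(B)$ is less than $1$. Hence $B=0$. Two general sections of $A$ therefore have no common divisorial zero, and they give an exact sequence
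\[0\to A^{\otimes(j-2)}\to\big(A^{\otimes(j-1)}\big)^{\oplus2}\to A^{\otimes j}.\]
For $j\geq3$, taking global sections yields $dP(j)\geq2dP(j-1)-dP(j-2)$.
\end{proof}

\begin{prop}\label{prop roots}
Suppose that $M_L$ is not stable. Then
\begin{enumerate}
\item $\Delta(j)<0$ for some integer $3\leq j\leq\ell$;
\item $P(1)\leq1$;
\item $\Delta$ has real roots $\alpha_1<\alpha_2<\alpha_3$ with $\alpha_j\geq j$ for $j=1,2,3$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\lambda=(P(\ell)-1)/\ell>0$ and take $k$ as in Lemma~\ref{lem green}. In particular $\ell\geq2$.

We first check that $P(1)-1<\lambda$. We may assume that $P(1)\geq2$. The addition map
\[|H|^{\ell-1}\times|L\otimes H^{\otimes(1-\ell)}|\to|L|\]
has finite fibers, and its source has dimension $\ell(P(1)-1)$. It is not dominant, since a general member of $|L|$ is smooth and connected. So $\ell(P(1)-1)<P(\ell)-1$, as claimed.

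It follows that $k\geq2$. By the choice of $k$,
\[(P(1)-1)+\sum_{j=2}^kD(j)\geq k\lambda,\qquad\sum_{j=k+1}^{\ell}D(j)\leq(\ell-k)\lambda.\]
Hence there are integers $2\leq u\leq k<v\leq\ell$ with $D(u)>\lambda\geq D(v)$. Consequently $\Delta(j_2)<0$ for some integer $j_2$ with $u<j_2\leq v$. This proves (1).

Now Lemma~\ref{lem koszul} gives (2). It also shows that if $P(1)=1$, then $X$ has no non-trivial connected finite \'etale cover. By Lemma~\ref{lem basic}, we are in one of the following cases.
\begin{itemize}
\item If $\iota>0$, then $P(0)=1$ and $P(-1)\leq1$, so $D(1)\leq0$ and $\Delta(1)\leq0$.
\item If $\iota=0$ and $n$ is even, then $P(1)\leq P(0)$, so $D(1)\leq0$ and $\Delta(1)=2D(1)\leq0$.
\item If $\iota=0$ and $n$ is odd, then $P$ is odd, so $D(1)\leq1$ and $\Delta(1)=0$.
\end{itemize}
The integer $D(u)$ is positive, and $\sum_{j=2}^u\Delta(j)=D(u)-D(1)$. So there is an integer $2\leq j_1\leq u$ with $\Delta(j_1)>0$ in the first two cases, and with $\Delta(j_1)\geq0$ in the third. In every case $\Delta$ has a root $\alpha_1\in[1,j_1)$. Since $\Delta(j_1)\geq0>\Delta(j_2)$ and $\Delta(t)>0$ for $t\gg0$, it also has roots $\alpha_2\in[j_1,j_2)$ and $\alpha_3\in(j_2,\infty)$. This proves (3).
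\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm criterion}]
Combine Proposition~\ref{prop roots}(1) and Lemma~\ref{lem koszul}.
\end{proof}

\section{Stability of syzygy bundles in coindex at most nine}\label{sec small}
In this section we compare the roots found in Proposition~\ref{prop roots} with the second Chern class. A \emph{foliation} is a saturated subsheaf $0\neq F\subsetneq T_X$ closed under the Lie bracket. We need the following two results, which we state only in the case used here.

\begin{thm}\label{thm foliations}
Suppose that $X$ is Fano, and let $F$ be a foliation on $X$ with $\deg F>0$.
\begin{enumerate}
\item \textup{(\cite{ADK}, as stated in \cite[Introduction]{AD})} If $X\not\cong\PP^n$, then $\deg F\leq\rk(F)-1$.
\item \textup{(Bogomolov--McQuillan; see \cite[Theorem~1.1]{CP})} If $F$ is semistable, then its general leaf is algebraic.
\end{enumerate}
\end{thm}

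\begin{lemma}\label{lem destab}
Suppose that $X\not\cong\PP^n$ is Fano and $T_X$ is not semistable. Then the maximal destabilizing subsheaf $F\subset T_X$ is a foliation with algebraic general leaf, and $\deg F\leq\rk(F)-1$.
\end{lemma}
\begin{proof}
The sheaf $F$ is saturated and semistable, and $\mu(F)>\iota/n>0$. Modulo torsion, $\bigwedge^2F$ is zero or semistable of slope $2\mu(F)$, while $\mu_{\max}(T_X/F)<\mu(F)$. So the $\OO_X$-linear map $\bigwedge^2F\to T_X/F$ induced by the Lie bracket vanishes. Now apply Theorem~\ref{thm foliations}.
\end{proof}

Put
\[p=\frac{(c_1(X)^2-2c_2(X))H^{n-2}}{H^n}.\]
Lower bounds for $c_2(X)$ in terms of the index were obtained by Liu \cite{Liu}. We include a proof of the form that we need.

\begin{lemma}\label{lem c2}
We have $p\leq\iota$.
\end{lemma}
\begin{proof}
If $\iota=0$, this is the inequality $c_2(X)H^{n-2}\geq0$ of \cite{Miy}. If $X\cong\PP^n$, then $p=n+1=\iota$.

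In the remaining cases $1\leq\iota\leq n$. Let $E_j$ be the Harder--Narasimhan factors of $T_X$, with ranks $r_j$ and slopes $\mu_j$. We have $\mu_j\leq1$: this is clear if $T_X$ is semistable, and follows from Lemma~\ref{lem destab} otherwise. We also have $\mu_j\geq0$. Indeed, a torsion-free quotient of $T_X$ is locally free outside a subset of codimension $\geq2$, there is a free rational curve avoiding this subset \cite[II.3.7]{Kol}, and $T_X$ is nef on that curve.

Bogomolov's inequality \cite[Theorem~7.3.1]{HL} for the semistable sheaf $E_j$ says that $2\operatorname{ch}_2(E_j)H^{n-2}\leq c_1(E_j)^2H^{n-2}/r_j$. Summing over $j$ gives
\[p\leq\sum_jr_j\mu_j^2\leq\sum_jr_j\mu_j=\iota.\qedhere\]
\end{proof}

\begin{thm}\label{thm nine}
If $c\leq9$, then $M_L$ is stable.
\end{thm}
\begin{proof}
Suppose that $M_L$ is not stable. Put $t_0=1-\iota/2$. By Lemma~\ref{lem basic}(2), the roots of $\Delta$ are symmetric about $t_0$.

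We claim that for the integers $j$ with $t_0\leq j\leq3$ there are real roots $\alpha_j\geq j$ of $\Delta$, strictly increasing in $j$. For $j=1,2,3$ they are given by Proposition~\ref{prop roots}. The value $j=0$ occurs only if $\iota\geq2$. In that case
\[\Delta(0)=1+P(-2)\geq0,\qquad\Delta(1)=P(1)-2<0,\]
so there is a root $\alpha_0\in[0,1)$. If $t_0\leq j\leq-1$, then $-\iota<j-2$. Hence $P$ vanishes at $j,j-1,j-2$, and we take $\alpha_j=j$. This proves the claim.

For integers $-1-\iota\leq j<t_0$, put $\alpha_j=2t_0-\alpha_{2t_0-j}$. We obtain $\iota+5$ distinct real roots $\alpha_{-1-\iota}<\dots<\alpha_3$ of $\Delta$ with $|\alpha_j-t_0|\geq|j-t_0|$. Therefore
\begin{equation}\label{eq spread}
\sum_{j=-1-\iota}^3(\alpha_j-t_0)^2\geq\sum_{j=-1-\iota}^3(j-t_0)^2=\frac{(\iota+4)(\iota+5)(\iota+6)}{12}.
\end{equation}
The degree of $\Delta$ is $m=n-2=\iota+c-3$, so $\iota+5\leq m\leq\iota+6$. Non-real roots occur in pairs, and hence all roots of $\Delta$ are real.

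We now compute the sum of squares in another way. Put $s=t-t_0$. Since
\[\operatorname{td}(X)=e^{c_1(X)/2}\Big(1-\frac{c_1(X)^2-2c_2(X)}{24}+\cdots\Big),\]
Riemann--Roch gives
\begin{align*}
\Delta(t)&=\int_Xe^{tH}(1-e^{-H})^2\operatorname{td}(X)\\
&=\int_Xe^{sH}\Big(H^2+\frac{H^4}{12}+\cdots\Big)\Big(1-\frac{c_1(X)^2-2c_2(X)}{24}+\cdots\Big)\\
&=\frac{H^n}{m!}\Big(s^m-\frac{m(m-1)(p-2)}{24}s^{m-2}+\cdots\Big).
\end{align*}
Thus the sum of $(\alpha-t_0)^2$ over all roots $\alpha$ of $\Delta$, counted with multiplicity, equals $m(m-1)(p-2)/12$. As all roots are real, \eqref{eq spread} implies
\[m(m-1)(p-2)\geq(\iota+4)(\iota+5)(\iota+6).\]
Since $m\leq\iota+6$, we get $p\geq\iota+6$. This contradicts Lemma~\ref{lem c2}.
\end{proof}

\section{Hilbert functions of Fano varieties of large index}\label{sec upper}
In this section $X$ is Fano and $c\geq1$. For real $x$ we write $\binom{n+x}{n}=\prod_{j=1}^n(1+x/j)$. The goal is the following bound.

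\begin{thm}\label{thm upper}
If $n\geq2c^2$, then for every integer $k\geq1$,
\[P(k)\leq\binom{n+k(n+1)/\iota}{n}.\]
\end{thm}

We first show that $T_X$ is semistable, by joining points with chains of two lines. For Fano varieties of large index with $H$ very ample, such statements are in \cite[Theorem~2.11]{Hwa} and \cite[Theorem~3.14]{HK}. We cannot assume that $H$ has sections, so we argue directly.

A \emph{line} is a rational curve of $H$-degree $1$. If $n>2c$, then $2\iota>n+1$, and the following standard facts apply.
\begin{enumerate}
\item[(L1)] Every point lies on a line, since by Mori's theorem it lies on a rational curve of anticanonical degree $\leq n+1$. Since $\rho(X)=1$ and families of lines are proper, any two points are joined by a chain of lines \cite[IV.4.14]{Kol}.
\item[(L2)] If $x$ is a point of a line $C$, then $C$ is contained in an irreducible closed subset of dimension $\geq\iota-1=n-c$ which is a union of lines through $x$ \cite[IV.2.6]{Kol}.
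\item[(L3)] Every line through a general point is free. The space of free morphisms $\PP^1\to X$ is smooth, and evaluation at a fixed point of $\PP^1$ is a smooth morphism from this space to $X$ \cite[II.3]{Kol}.
\end{enumerate}

\begin{lemma}\label{lem join}
Let $Y,Z\subset X$ be disjoint irreducible closed subsets. If some line meets both, then $\dim Y+\dim Z\leq n+c-1$.
\end{lemma}
\begin{proof}
Consider the projective moduli space of two-pointed stable maps to $X$ of genus $0$ and $H$-degree $1$, with evaluation maps $\ev_1,\ev_2$. If the domain of such a map is reducible, then both marked points lie on one contracted component. So the non-empty closed set $\ev_1^{-1}(Y)\cap\ev_2^{-1}(Z)$ consists of maps with domain $\PP^1$, and these have no non-trivial automorphisms. Let $T$ be one of its irreducible components. At the points of $T$, every component of the moduli space has dimension $\geq n+\iota-1$. As $X\times X$ is smooth,
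\[d:=\dim T\geq n+\iota-1-(2n-\dim Y-\dim Z)=\dim Y+\dim Z-c.\]

Let $H_i=\ev_i^*H|_T$. These classes are nef. By bend-and-break $T\to Y\times Z$ is finite, so $H_1+H_2$ is ample. The universal curve $\pi\colon\mathcal U\to T$ is a $\PP^1$-bundle with disjoint sections $S_1,S_2$ and a morphism $f\colon\mathcal U\to X$. Put $\xi=f^*H$. The class $\xi-S_2$ is pulled back from $T$, and restriction to $S_1$ shows that $\xi=S_2+\pi^*H_1$. Using this relation repeatedly, together with $\xi|_{S_2}=H_2$, we find
\[\xi^{d+1}=\sum_{j=0}^dH_1^jH_2^{d-j}.\]
The terms are non-negative, and not all are zero because $(H_1+H_2)^d>0$. Hence $f$ is generically finite onto its image, and $d+1\leq n$.
\end{proof}

\begin{lemma}\label{lem cover}
Suppose that $n>2c$, and let $Z\subset X$ be an irreducible closed subset of dimension $\geq2c$. Then every point of $X$ lies on a line meeting $Z$.
\end{lemma}
\begin{proof}
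Let $\Sigma$ be the union of the lines meeting $Z$. By (L1), it is non-empty, and it suffices to show that a line $C$ meeting $\Sigma$ is contained in $\Sigma$. Let $x\in C$, and let $Y\supset C$ be the set given by (L2). Some line meets both $Y$ and $Z$, and $\dim Y+\dim Z\geq n+c$. By Lemma~\ref{lem join}, $Y\cap Z\neq\emptyset$. As $Y$ is a union of lines through $x$, we conclude that $x\in\Sigma$.
\end{proof}

\begin{lemma}\label{lem tangent}
If $n\geq2c^2$, then $T_X$ is semistable.
\end{lemma}
\begin{proof}
Suppose not. Let $F$ be the maximal destabilizing subsheaf and put $Q=T_X/F$. By Lemma~\ref{lem destab},
\[1-\frac1{\rk(F)}\geq\mu(F)>\mu(T_X)=1-\frac{c-1}{n},\]
so $n>\rk(F)>n/c\geq2c$. Let $Z$ be the closure of a general leaf of $F$. It has dimension $\rk(F)$. Choose a smooth dense open subset $Z^\circ\subset Z$ along which $F$ is a subbundle of $T_X$ and $T_{Z^\circ}=F|_{Z^\circ}$.

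Let $\mathcal H$ be the space of free morphisms $\PP^1\to X$ of $H$-degree $1$, with evaluation maps $\ev_0,\ev_\infty$. By Lemma~\ref{lem cover} and (L3), the map $\ev_\infty\colon\ev_0^{-1}(Z)\to X$ is dominant. Since $\ev_0$ is smooth, $\ev_0^{-1}(Z^\circ)$ is smooth and dense in $\ev_0^{-1}(Z)$. So the restriction of $\ev_\infty$ to $\ev_0^{-1}(Z^\circ)$ has surjective differential at some point $f$. This means that the sections of $f^*T_X$ whose value at $0$ lies in $F$ span the fiber of $f^*T_X$ at $\infty$.

Let $Q'$ be $f^*Q$ modulo torsion. It is a vector bundle of rank $r=\rk(Q)$, it is a quotient of $f^*T_X$, and it agrees with $f^*Q$ near $0$. The sections of $Q'$ vanishing at $0$ span its fiber at $\infty$. So every line bundle summand of $Q'$ has positive degree, and $Q'$ has degree $\geq r$. The natural map $\bigwedge^rf^*Q\to f^*\det Q$ is non-zero and kills torsion, so it factors through $\det Q'$. Hence $\deg Q\geq r$. This contradicts $\mu(Q)<\mu(T_X)\leq1$.
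\end{proof}

Lyu and Zhang \cite[Section~2]{LZ} used the filtration by jets to bound the anti-plurigenera of Fano varieties with semistable tangent bundle. We use the same filtration, with a convexity argument to allow for the fact that $k(n+1)/\iota$ need not be an integer.

\begin{proof}[Proof of Theorem~\ref{thm upper}]
Put $V=\HH^0(X,H^{\otimes k})$. We may assume that $V\neq0$. Let $K_0=V\otimes\OO_X$, and for $m\geq1$ let $K_m$ be the kernel of the map from $K_0$ to the bundle of $(m-1)$-jets of $H^{\otimes k}$. Then $K_m=0$ for $m\gg0$, and
\[K_m/K_{m+1}\subset\operatorname{Sym}^m\Omega_X\otimes H^{\otimes k}.\]
By Lemma~\ref{lem tangent}, the bundle on the right is semistable. It has slope $k-m\iota/n$ and rank $b_m=\binom{n+m-1}{m}$. Let $r_m\leq b_m$ be the rank of $K_m/K_{m+1}$. Then $\sum r_m=P(k)$ and $0=\deg K_0\leq\sum r_m(k-m\iota/n)$, that is,
\begin{equation}\label{eq average}
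\sum_mmr_m\leq\frac{kn}{\iota}P(k).
\end{equation}

The function $\beta(x)=\binom{n+x}{n}$ is an increasing bijection $[0,\infty)\to[1,\infty)$. Let $\sigma$ be its inverse and put $\Psi(v)=\frac n{n+1}v\sigma(v)$. The function $\Psi$ is convex, since
\[\frac{n+1}{n}\Psi'(v)=\sigma(v)+\Big(\sum_{j=1}^n\frac1{\sigma(v)+j}\Big)^{-1}\]
is increasing. For integers $a\geq0$ we have $\sum_{m\leq a}b_m=\beta(a)$ and $\sum_{m\leq a}mb_m=\Psi(\beta(a))$. Choose $a$ with $\beta(a)\leq P(k)\leq\beta(a+1)$. The affine function
\[\psi(v)=(a+1)v-\sum_{m\leq a}(a+1-m)b_m\]
agrees with $\Psi$ at $\beta(a)$ and $\beta(a+1)$. Using $0\leq r_m\leq b_m$ and then convexity, we get
\[\sum_mmr_m=(a+1)P(k)-\sum_m(a+1-m)r_m\geq\psi(P(k))\geq\Psi(P(k)).\]
Together with \eqref{eq average}, this gives $\sigma(P(k))\leq k(n+1)/\iota$.
\end{proof}

\section{Stability of syzygy bundles on Fano varieties of large index}\label{sec large}
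We now turn the upper bounds for all $P(k)$ into a lower bound for $P(1)$. After the roots $-1,\dots,1-\iota$ are removed, $P$ becomes a polynomial of degree $c$, and the upper bounds prevent this polynomial from dropping quickly between $0$ and $1$.

Put $\gamma=4(1+2e^2)<63.2$. For $y\geq0$, put
\[w(y)=\int_0^1\log\Big(1+\frac y\tau\Big)d\tau.\]
This function is increasing, $w(0)=0$, and $w(y)=y\log(1+1/y)+\log(1+y)$ for $y>0$. The next lemma is a weighted inequality of Markov type. The passage from a grid to the half-line follows the classical idea of Ehlich and Zeller \cite{EZ}.

\begin{lemma}\label{lem markov}
Let $c\geq1$ be an integer and let $R>\gamma c^2$ be a real number. Let $g$ be a real polynomial of degree $\leq c$ such that $g(0)=1$ and $|g(k/R)|\leq e^{cw(k/R)}$ for all integers $k\geq0$. Then
\[g(1/R)\geq1-\gamma c^2/R.\]
\end{lemma}
\begin{proof}
For $s$ in the closed upper half-plane, define
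\[U(s)=4\int_0^1t\log\frac{|s+\sqrt{-1}\,t|}{t}\,dt.\]
Here $|s+\sqrt{-1}\,t|\geq\max\{|s|,t\}$. It follows that $U(s)\geq\max\{0,2\log|s|\}$. Also the gradient of $\log|s+\sqrt{-1}\,t|$ in $s$ has norm at most $1/t$, so
\begin{equation}\label{eq lip}
|U(s)-U(s')|\leq4|s-s'|.
\end{equation}
The function $U$ is harmonic in the open half-plane. The substitution $\tau=t^2$ shows that $U(s)=w(s^2)$ for real $s$.

The function $\log|g(s^2)|-cU(s)$ is subharmonic, and it is bounded above because $\deg g\leq c$. In particular
\[\Lambda:=\sup_{y\geq0}|g(y)|e^{-cw(y)}\]
is finite. By the Phragm\'en--Lindel\"of principle, $|g(s^2)|\leq\Lambda e^{cU(s)}$ on the whole upper half-plane.

Let $y\geq0$ and $z\in\mathbb C$, and write $z=s^2$ with $\operatorname{Im}s\geq0$. One of the two numbers $|s\pm\sqrt y|$ is at most $\sqrt{|z-y|}$, so \eqref{eq lip} gives
\[|g(z)|\leq\Lambda\exp\big(cw(y)+4c\sqrt{|z-y|}\big).\]
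Cauchy's estimate on the circle $|z-y|=1/(4c^2)$ yields
\[\frac{|g^{(j)}(y)|}{j!}\leq e^2(4c^2)^j\Lambda e^{cw(y)}.\]
Put $q=4c^2/R<1/(1+2e^2)$ and $\varepsilon=e^2q/(1-q)<1/2$. Summing the Taylor series at $y$, we obtain
\begin{equation}\label{eq step}
|g(y')-g(y)|\leq\varepsilon\Lambda e^{cw(y)}\quad\text{whenever }|y'-y|\leq1/R.
\end{equation}

Take $y'=\lfloor Ry\rfloor/R$. Then $|g(y')|\leq e^{cw(y')}\leq e^{cw(y)}$, so \eqref{eq step} shows that $\Lambda\leq1+\varepsilon\Lambda$. Finally, \eqref{eq step} with $y=0$ and $y'=1/R$ gives
\[g(1/R)\geq1-\frac{\varepsilon}{1-\varepsilon}=\frac{1-(1+2e^2)q}{1-(1+e^2)q}\geq1-(1+2e^2)q=1-\frac{\gamma c^2}{R}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm sections}]
By Lemma~\ref{lem basic}, we can write
\[P(t)=G(t)\prod_{j=1}^{\iota-1}\Big(1+\frac tj\Big),\]
where $G$ is a polynomial of degree $c$ with positive leading coefficient, $G(0)=1$ and $G(-\iota-t)=(-1)^cG(t)$. Note that $\h^0(X,H)=\iota G(1)$. If $c\leq2$, then $G$ is increasing on $[0,\infty)$, so $\h^0(X,H)>\iota$ and we are done.

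We may therefore assume that $c\geq3$. We may also assume that $n+1\geq64c^2$, as otherwise the assertion is trivial. Put $R=\iota^2/(n+1)$. Then $R\leq\iota$ and $R>n+1-2c$. Since $2c\leq\frac23c^2$, we have
\begin{equation}\label{eq R}
R-\gamma c^2>n+1-64c^2\geq0.
\end{equation}

Let $k\geq1$ be an integer and put $\theta=ck/\iota$, so that $k(n+1)/\iota=k+\theta$. By Theorem~\ref{thm upper},
\[0\leq G(k)\leq\prod_{j=1}^{\iota-1}\Big(1+\frac{\theta}{k+j}\Big)\prod_{j=\iota}^{n}\Big(1+\frac{k+\theta}{j}\Big).\]
The first product is at most
\[\exp\Big(\theta\sum_{j=1}^{\iota-1}\frac1{k+j}\Big)\leq\Big(1+\frac\iota k\Big)^{ck/\iota}\leq\Big(1+\frac Rk\Big)^{ck/R},\]
because $(1+1/y)^y$ is increasing in $y$. The second product has $c$ factors, each at most $1+(k+\theta)/\iota=1+k/R$. Hence $|G(k)|\leq e^{cw(k/R)}$.

Thus Lemma~\ref{lem markov} applies to $g(y)=G(Ry)$. Using \eqref{eq R}, we conclude that
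\[\h^0(X,H)=\iota G(1)\geq\iota\Big(1-\frac{\gamma c^2}{R}\Big)\geq R-\gamma c^2>n+1-64c^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
The case $c\leq9$ is Theorem~\ref{thm nine}. Otherwise $c\geq10$ and $n\geq64c^2$. Then $X$ is Fano, and $\h^0(X,H)\geq2$ by Theorem~\ref{thm sections}. So $M_L$ is stable by Theorem~\ref{thm criterion}.
\end{proof}

\begin{rmk}
The numerical argument of Section~\ref{sec small} does not extend to $c=10$. For $n=9$ and $\iota=0$, consider
\[P(t)=t(t^2-1)\big((t^2-9)^2(t^2+20)+1\big)=t^9+t^7+\cdots.\]
This polynomial is odd, takes non-negative integer values at the positive integers, and its coefficient of $t^7$ has the sign required by Lemma~\ref{lem c2}. However $P(1)=0$, $P(2)=3606$ and $P(3)=24$, so the inequality of Lemma~\ref{lem green} holds with $k=2$ and $\ell=3$. We do not claim that it is the Hilbert polynomial of a variety.
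\end{rmk}

By Theorem~\ref{thm criterion}, a positive answer to the following question would settle the remaining cases of \cite[Question~4.2]{JR}.

\begin{question}
Let $X$ be a smooth Fano or weak Calabi--Yau variety of Picard number $1$ and dimension $\geq2$. Is the function $k\mapsto\h^0(X,H^{\otimes k})$ convex on the positive integers?
\end{question}

\end{document}
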